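\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Convex hypersurfaces with quadratic volume growth and infinite Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H. Jiang's theorem that for every $n\ge2$ and every small $\gamma>0$ some complete $(2+n)$-manifold has positive Ricci curvature, a lower sectional curvature bound, $b_2=b_n=\infty$, diameter growth $O(t^{(1+\gamma)/2})$ and volume growth $O(t^{2+\gamma})$. Our example is a level set of one explicit convex function on the product of a Gibbons--Hawking space with $\mathbb R^{n-1}$, so no gluing is needed. The proof also yields $\gamma=0$ and a two-sided curvature bound. This answers Jiang's question on quadratic volume growth in the negative.
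\end{abstract}

\section{Introduction}

By a theorem of Gromov \cite{G}, nonnegative sectional curvature bounds the Betti numbers of a complete manifold in terms of its dimension. Sha and Yang \cite{ShY,ShY1} showed that positive Ricci curvature does not, and on open manifolds the Betti numbers can even be infinite. This leads to the question: {\it How slowly can such a manifold grow if its sectional curvature is bounded from below?}

Let $B_t(p_0)$ and $S_t(p_0)$ be the metric ball and sphere of radius $t$ about a point $p_0$ of a complete open manifold $M$. Growth is measured by $\vol(B_t(p_0))$ and by
\[\diam(p_0;t)=\sup_\Sigma\,\diam\big(\Sigma,\,M\setminus B_{t/2}(p_0)\big),\]
where $\Sigma$ runs over the components of $S_t(p_0)$ and distances are taken in $M\setminus B_{t/2}(p_0)$.

Abresch and Gromoll \cite{AG} proved that if $M$ has dimension $N$, $\Ric\ge0$, a lower sectional curvature bound and $\diam(p_0;t)=o(t^{1/N})$, then $M$ has finite topological type, that is, it is homeomorphic to the interior of a compact manifold with boundary. Menguy's example \cite{M} shows that the sectional curvature bound cannot be dropped. Examples with this bound and infinite Betti numbers were found by Shen and Wei \cite{SW}. Jiang \cite[Theorem 1.1]{J} lowered the diameter growth to $O(t^{(1+\gamma)/2})$ and the volume growth to $O(t^{2+\gamma})$, for arbitrarily small $\gamma>0$ and in every dimension $2+n\ge4$. We prove the following statement, which contains Jiang's theorem for all $\gamma>0$ at once.

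\begin{theorem}\label{th1}
Let $n\ge2$. There is a complete connected Riemannian manifold $M$ of dimension $2+n$ with positive Ricci curvature, bounded sectional curvature and $b_2(M)=b_n(M)=\infty$, and a point $p_0\in M$, such that
\[\diam(p_0;t)=O(t^{\frac12}),\qquad \vol\big(B_t(p_0)\big)=O(t^2).\]
\end{theorem}

The case of volume growth $O(t^2)$ was left as a question in \cite{J}. Since finite topological type implies finite Betti numbers, we obtain

\begin{corollary}
In every dimension $N\ge4$, a complete open manifold with $\Ric\ge0$, a lower sectional curvature bound and at most quadratic volume growth may have infinite topological type.
\end{corollary}

The proof in \cite{J} defines a warped metric inductively, removes infinitely many balls, and attaches necks and caps by Perelman's neck construction and gluing criterion \cite{P}. We use none of these steps. We start instead from a classical explicit metric, due to Gibbons and Hawking \cite{GH} and, for infinitely many poles, to Anderson, Kronheimer and LeBrun \cite{AKL}. For the version with a constant term, see also \cite[\S3]{Sw}.
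\vspace{0.2cm}

\noindent{\bf Gibbons--Hawking Ansatz:} {\it Let $o_1,o_2,\ldots\in\mathbb R^3$ be distinct points (the poles) with $\sum_i(1+|o_i|)^{-1}<\infty$, and let $V(x)=1+\sum_i\frac1{2|x-o_i|}$. There are an oriented $4$-manifold $Q$ and a smooth proper map $P:Q\to\mathbb R^3$ with the following properties. Each $P^{-1}(o_i)$ is a point. Away from the poles, $P$ is a principal $\mathbb R/2\pi\mathbb Z$-bundle with a connection form $\theta$ satisfying $d\theta=*dV$. The metric
\[g_Q=V\,|dx|^2+V^{-1}\theta^2\]
extends smoothly to $Q$ and is Ricci flat. If a segment joins two poles and contains no other, its preimage is an embedded $2$-sphere of self-intersection $-2$.}
\vspace{0.2cm}

Ricci flatness holds because the three forms $dx_a\wedge\theta+V{*dx_a}$ are closed, which makes $g_Q$ hyperk\"ahler. The smooth extension is visible in formula \eqref{pole} below.

The space $Q$ has the right topology, but it is at least as large as $\mathbb R^3$. Our main observation is that, for suitable poles, all the spheres lie in a \emph{convex} domain of $Q$ as thin as a paraboloid. We take $M$ to be the rounded boundary of the product of this domain with an $(n-1)$-disc.

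Several ingredients have precedents. Convex functions and domains in Gibbons--Hawking spaces with finitely many poles were studied by Lotay and Oliveira \cite[Appendix B]{LO} and by Trinca \cite{T}, as barriers for minimal submanifolds. For two poles Trinca uses the ellipsoids with these foci, and our function is likewise built from the distances to the poles. Smoothing a double as a convex hypersurface of a product is a known device in nonnegative sectional curvature (cf.\ \cite{Gu}). Ricci flat instantons served as building blocks for metrics with Ricci curvature bounds in \cite{An}. The passage from $\Ric\ge0$ to $\Ric>0$ is the deformation of Aubin \cite{Au} and Ehrlich \cite{E}, and Appendix \ref{app} proves the version we need.

\section{The construction of the metrics}

There are three steps.
\begin{enumerate}[(1)]
\item We fix the poles and write down a function $u$ on $Q$ that is negative at all of them. On $\{u\ge0\}$, its Hessian is positive and dominates the curvature of $Q$ up to a constant factor.
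\item We define $M\subset Q\times\mathbb R^{n-1}$ by an equation $\phi(u)+|y|^2=\mathrm{const}$. The Gauss equation gives $\Ric\ge0$, with strict inequality where $u>0$. A bounded conformal change makes the inequality strict everywhere.
\item We read off the Betti numbers from the spheres in $\{u<0\}$, and the growth from the shape of $\{u<1\}$.
\end{enumerate}
Throughout, $D$ is the Euclidean derivative on $\mathbb R^3$, while $\nabla$ and $\Hess$ are Riemannian. Functions and forms on $\mathbb R^3$ are identified with their pullbacks. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The construction of $Q$}

Write $x=(x_1,x_2,z)$ and $\rho=\sqrt{x_1^2+x_2^2}$. For $i\ge1$ put
\[o_i=(0,0,4^i),\qquad r_i=|x-o_i|,\]
and let
\[V=1+\sum_{i}\frac1{2r_i},\qquad \mu=\sum_i\frac1{r_i^3}.\]
Let $Q$ be the corresponding Gibbons--Hawking space. It is complete, because $P$ is proper and $V\ge1$. If $o_i$ is a pole nearest to $x$, then $r_j\ge\frac12|4^j-4^i|\ge\frac38\,4^j$ for all $j\ne i$. Hence
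\begin{equation}\label{near}
1\le V-\frac1{2r_i}\le2,\qquad \mu\le\frac1{r_i^3}+1,\qquad V\le2+\frac1{2\rho}.
\end{equation}

\begin{lemma}\label{curv}
The curvature of $Q$ is bounded, and $|\Rm_Q|\le C_0\,\mu$ for some constant $C_0\ge1$.
\end{lemma}

\begin{proof}
The structure functions of the orthonormal coframe $V^{-1/2}\theta$, $V^{1/2}dx_a$ are constant multiples of components of $V^{-3/2}DV$. Therefore
\[|\Rm_Q|\le C\big(V^{-2}|D^2V|+V^{-3}|DV|^2\big).\]
We have $|D^2V|\le C\mu$, and $|DV|^2\le V\mu$ by the Cauchy--Schwarz inequality. Thus $|\Rm_Q|\le C_0\mu$. By \eqref{near}, it remains to bound the curvature on $\{r_i\le\delta\}$ uniformly in $i$, for some fixed $\delta>0$.

On $\{r_i<1\}$ the function $f=V-\frac1{2r_i}$ is harmonic with values in $[1,2]$. So on $\{r_i\le\frac12\}$ each derivative of $f$ is bounded independently of $i$. The same holds for the form $\alpha$ with $d\alpha=*df$ given by the Poincar\'e lemma. The connection $\theta_0=\theta-\alpha$ has curvature $*d\frac1{2r_i}$, so it is isomorphic to the standard connection of the Hopf fibration. This gives coordinates $\zeta\in\mathbb C^2$ in which $x-o_i$ is the quadratic Hopf map and
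\[2r_i=|\zeta|^2,\qquad \sigma:=2r_i\theta_0=\mathrm{Im}(\bar\zeta\cdot d\zeta),\qquad \frac{|dx|^2}{2r_i}+2r_i\theta_0^2=|d\zeta|^2.\]
Substituting $V=\frac1{2r_i}+f$ and $\theta=\theta_0+\alpha$, we get
\begin{equation}\label{pole}
g_Q=|d\zeta|^2+f\,|dx|^2+\frac{2\sigma\alpha+|\zeta|^2\alpha^2-f\sigma^2}{1+|\zeta|^2f}.
\end{equation}
This metric equals $|d\zeta|^2$ at $\zeta=0$, and its coefficients are bounded in $C^2$ independently of $i$. The required bound follows.
\end{proof}

\subsection{The construction of the convex function}

Define
\[u(x)=\sqrt{1+\rho^2}+\sum_{i\ge1}2^{-i}\big(r_i-z-4^i\big).\]
The series converges since $|r_i-4^i|\le|x|$, and away from the poles it can be differentiated termwise any number of times. Thus $u$ is a convex function on $\mathbb R^3$ that depends only on $\rho$ and $z$. Away from the poles it is smooth and satisfies
\begin{equation}\label{Du}
|Du|\le3,\qquad \partial_\rho u\ge\frac{\rho}{\sqrt{1+\rho^2}}.
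\end{equation}

\begin{lemma}\label{shape}
We have $u(o_i)\le-3\cdot2^i$ for all $i$. Moreover:
\begin{enumerate}[\rm(a)]
\item where $u\ge0$, we have $(x-o_i)\cdot Du\ge3\cdot2^i$ and $r_i\ge2^i$ for all $i$, and hence $V\le\frac32$ and $\mu\le1$;
\item where $u<1$, we have $z>0$ and $\rho\le1+8\sqrt z$;
\item where $0\le u<1$, we have $\frac13\le|\nabla u|^2\le9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r_i\ge|z-4^i|$,
\begin{equation}\label{axis}
u\ge\sqrt{1+\rho^2}-h(z),\qquad\text{where } h(z)=2\sum_{i\ge1}2^{-i}\min\{z,4^i\},
\end{equation}
with equality on the axis $\rho=0$. The function $h$ is increasing, $h(0)=0$ and $h(4^i)=6\cdot2^i-4$. So $u(o_i)=5-6\cdot2^i\le-3\cdot2^i$.

(a) By convexity, $3r_i\ge(x-o_i)\cdot Du\ge u(x)-u(o_i)\ge3\cdot2^i$.

(b) By \eqref{axis}, $h(z)>0$ and $\rho<1+h(z)$. So $z>0$, and splitting the sum according to whether $2^i\le\sqrt z$ gives $h(z)\le2(2\sqrt z+2\sqrt z)$.

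(c) As $|\nabla u|^2=|Du|^2/V$, it suffices to show $|Du|^2\ge\frac12$. For $\rho\ge1$ this follows from \eqref{Du}. For $\rho\le1$ we have $0\le u\le1-h(z)+3$, so $h(z)\le4<h(4)$. Then $0<z<4$ and $r_1<6$, and (a) with $i=1$ gives $|Du|\ge1$.
\end{proof}

The next estimate is the key to the construction. The $i$-th term of $u$ compensates for the bending of geodesics by the $i$-th pole.

\begin{proposition}\label{hess}
On $\{u\ge0\}\subset Q$ we have $\ \frac{\mu}6\,g_Q\le\Hess u\le C\,g_Q$.
\end{proposition}

\begin{proof}
Let $\eta(t)$ be a nonconstant geodesic starting in $\{u\ge0\}$. Put $x=P\circ\eta$, $v=\dot x$ and $e=\theta(\dot\eta)/V$, so that $|\dot\eta|^2=V(|v|^2+e^2)$. Locally $\theta=d\tau+a\cdot dx$ with $\operatorname{curl}a=DV$. The Euler--Lagrange equations of $\frac12V|v|^2+\frac12V^{-1}(\dot\tau+a\cdot v)^2$ say that $e$ is constant and
\[\frac d{dt}(Vv)=\tfrac12\big(|v|^2-e^2\big)DV+e\,v\times DV.\]
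From now on we work at $t=0$, and scale the parameter so that $|v|^2+e^2=1$ there. Put $Y=v\times DV$. Since $v\times Y=(v\cdot DV)v-|v|^2DV$, the equation becomes
\begin{equation}\label{acc}
V\ddot x=-\tfrac12DV+(eY-v\times Y).
\end{equation}
As $Y\perp v$, the vector in parentheses has length $|Y|$.

Put $\ell_i=|v\times(x-o_i)|$. Then
\[DV=-\sum_i\frac{x-o_i}{2r_i^3},\qquad |Y|\le\sum_i\frac{\ell_i}{2r_i^3},\qquad D^2u(v,v)\ge\sum_i\frac{2^{-i}\ell_i^2}{r_i^3}.\]
Using $V\ge1$, $|Du|\le3$ and Lemma \ref{shape}(a), we find
\begin{align*}
V\Hess u(\dot\eta,\dot\eta)&=V\,D^2u(v,v)+Du\cdot V\ddot x\\
&\ge\sum_i\frac1{r_i^3}\Big(2^{-i}\ell_i^2+\tfrac34\,2^i-\tfrac32\ell_i\Big)\\
&=\sum_i\frac1{r_i^3}\Big(2^{-i}\big(\ell_i-\tfrac34\,2^i\big)^2+\tfrac3{16}\,2^i\Big)\ \ge\ \tfrac38\,\mu.
\end{align*}
Dividing by $V|\dot\eta|^2=V^2\le\frac94$ gives the lower bound. The upper bound follows from the first line and \eqref{acc}, since $r_i\ge2^i$ makes $D^2u$ and $DV$ bounded.
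\end{proof}

\subsection{The construction of $M$}

Let $\phi(s)=\exp(-1/s)$ for $s>0$ and $\phi(s)=0$ for $s\le0$. As $s\to0^+$, we have $\phi''\to0$ and $\phi''/\phi'=(1-2s)/s^2\to\infty$. So we can fix $\varepsilon\in(0,1)$ with
\begin{equation}\label{eps}
0<6C_0\,\phi'<\phi''\le\tfrac29\qquad\text{on }(0,\varepsilon].
\end{equation}
On the Riemannian product $Q\times\mathbb R^{n-1}$ define
\[F(q,y)=\phi(u(q))+|y|^2,\qquad W=\{F\le\phi(\varepsilon)\},\qquad M=\{F=\phi(\varepsilon)\}.\]
The function $F$ is smooth, because $\phi(u)$ vanishes near the poles. On $W$ we have $u\le\varepsilon$ and $|y|\le1$. Writing $\phi',\phi''$ for $\phi'(u),\phi''(u)$, we have
\begin{equation}\label{F}
\nabla F=(\phi'\nabla u,\,2y),\qquad \Hess F=\phi''du^2+\phi'\Hess u+2|dy|^2.
\end{equation}
At points of $M$ with $u\le\varepsilon/2$, we have $|y|^2\ge\phi(\varepsilon)-\phi(\varepsilon/2)$. At the other points of $M$, we have $\phi'\ge\phi'(\varepsilon/2)$. Hence Lemma \ref{shape}(c) and Proposition \ref{hess} give
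\begin{equation}\label{bounds}
|\nabla F|\ge c\quad\text{on }M,\qquad\quad |\nabla F|+|\Hess F|\le C\quad\text{on }W.
\end{equation}

So $M=\partial W$ is a smooth oriented hypersurface of dimension $2+n$. It is a closed subset of a complete manifold, so its induced metric $g$ is complete. The set $\{u\le\varepsilon\}\subset Q$ is connected, being the preimage under $P$ of a convex set. The manifold $M$ is the union of the graphs $y=\sqrt{\phi(\varepsilon)-\phi(u)}\,\omega$ over this set, for $\omega\in S^{n-2}$. These graphs all meet along $\{y=0\}$, so $M$ is connected. For $n=2$ it is the double of $\{u\le\varepsilon\}$.

\subsubsection{Ricci curvature}

\begin{proposition}\label{ric}
The metric $g$ has $\Ric\ge0$, and $\Ric>0$ where $u>0$.
\end{proposition}

\begin{proof}
Let $A$ be the restriction of $\Hess F$ to $TM$, so that $A/|\nabla F|$ is the second fundamental form of $M$. By \eqref{F} and Proposition \ref{hess}, its eigenvalues satisfy $0\le\lambda_1\le\dots\le\lambda_{n+2}$. The eigenvalues of $(\operatorname{tr}A)A-A^2$ are the numbers $\lambda_j\sum_{k\ne j}\lambda_k$, and each of them is at least $\lambda_1\lambda_{n+2}$. The ambient space is Ricci flat. If $\bar R$ is its curvature tensor, the Gauss equation therefore gives, for a unit vector $X\in TM$,
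\begin{equation}\label{gauss}
|\nabla F|^2\Ric(X,X)\ge\lambda_1\lambda_{n+2}-\bar R(X,\nabla F,\nabla F,X).
\end{equation}
Where $u\le0$, the vector $\nabla F$ is tangent to the flat factor. The last term then vanishes, and $\Ric\ge0$.

Suppose $u>0$. Since $\phi'\mu/6\le2$, formula \eqref{F} and Proposition \ref{hess} give $\lambda_1\ge\phi'\mu/6$. Since $\phi''|\nabla u|^2\le2$, the form $\Hess F$ is at least $\phi''|\nabla u|^2$ on the unit vectors of the plane spanned by $\nabla u$ and $\partial_{y_1}$. This plane meets the hyperplane $TM$ nontrivially, so $\lambda_{n+2}\ge\phi''|\nabla u|^2$. Finally, Lemma \ref{curv} bounds the curvature term in \eqref{gauss} by $C_0\mu(\phi')^2|\nabla u|^2$. Together with \eqref{eps}, these estimates yield
\[|\nabla F|^2\Ric(X,X)\ge\mu\,\phi'\,|\nabla u|^2\Big(\frac{\phi''}6-C_0\phi'\Big)>0.\qedhere\]
\end{proof}

By Lemma \ref{deform} in the appendix, there is a smooth function $w:M\to[0,\frac12]$ with bounded gradient and Hessian such that
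\[\tilde g=(1-w)^{2/n}g\]
has positive Ricci curvature everywhere. Since $\frac12g\le\tilde g\le g$, the metric $\tilde g$ is complete. This is the metric of Theorem \ref{th1}.

\subsubsection{Betti numbers}

The spheres $\Sigma_i=P^{-1}([o_{2i-1},o_{2i}])$, $i\ge1$, are pairwise disjoint and have self-intersection $-2$. They lie in $\{u<0\}$, because $u$ is convex on $\mathbb R^3$ and negative at the poles. The part of $M$ over this open set is the product $\{u<0\}\times S^{n-2}$. Fix a point $y_0$ of the second factor. The compact cycles $\Sigma_i\times\{y_0\}$ and $\Sigma_j\times S^{n-2}$ have dimensions $2$ and $n$, and their intersection number in $M$ is $\pm2\delta_{ij}$. Each of the two families is therefore linearly independent in $H_*(M;\mathbb R)$. Hence $b_2(M)=b_n(M)=\infty$.

\subsection{Sectional curvature, diameter growth and volume growth}

\noindent{\bf Sectional curvature.} By \eqref{bounds}, the second fundamental form of $M$ is bounded. By Lemma \ref{curv} and the Gauss equation, $g$ has bounded sectional curvature. So does $\tilde g$, because $\log(1-w)$ is bounded together with its gradient and Hessian.
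\vspace{0.2cm}

For the growth estimates we use the height $z$ as a function on $M$. It is positive and proper by Lemma \ref{shape}(b). Let $p_0$ be a point where it attains its minimum. Since $V\ge1$, the function $z$ is $1$-Lipschitz for $g$ and hence $2$-Lipschitz for $\tilde g$. So for large $t$ the balls of $\tilde g$ satisfy
\begin{equation}\label{ball}
\overline{B_t(p_0)}\subset\{z\le3t\}.
\end{equation}

\noindent{\bf Volume growth.} Let $s\ge1$. Take a cutoff $\chi=\chi(z)\in[0,1]$ with $|\chi'|\le2$, equal to $1$ for $z\le s$ and to $0$ for $z\ge s+1$. By \eqref{bounds} and the divergence theorem,
\[c\,\vol_g(M\cap\{z\le s\})\le\int_M\chi|\nabla F|=\int_W\operatorname{div}(\chi\nabla F)\le C\vol(W\cap\{z\le s+1\}).\]
The volume element of $Q$ is $V\,dx_1\,dx_2\,dz\,\theta$. By \eqref{near} and Lemma \ref{shape}(b), the last volume is at most
\[C\int_0^{s+1}\!\!\int_0^{1+8\sqrt z}\Big(2+\frac1{2\rho}\Big)\rho\,d\rho\,dz\le Cs^2.\]
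With \eqref{ball} and $\tilde g\le g$, this proves $\vol(B_t(p_0))=O(t^2)$.
\vspace{0.2cm}

\noindent{\bf Diameter growth.} We first show that any two points of $M$ at the same height $s$ are at distance at most $C(1+\sqrt s)$. Start from $(q,y)\in M$ at height $s$. Move $P(q)$ radially away from the axis, within the plane $z=s$, until $u=\varepsilon$. Lift this path to $Q$ with $\theta=0$, and rescale $y$ so as to stay on $M$. By \eqref{Du}, $|y|$ decreases monotonically to $0$. So the path has length at most
\[1+\int_0^{1+8\sqrt s}\Big(2+\frac1{2\rho}\Big)^{1/2}d\rho\le C(1+\sqrt s).\]
It ends in the set $\{z=s,\ u=\varepsilon,\ y=0\}$. This set is a circle bundle over a circle (possibly a point) of radius at most $1+8\sqrt s$, and $1\le V\le\frac32$ on it. Its diameter is therefore also at most $C(1+\sqrt s)$, which proves the assertion.

Now let $d$ be the distance of $\tilde g$, let $t$ be large, and take $p_1,p_2\in S_t(p_0)$ with $z(p_1)\le z(p_2)$. A minimal geodesic from $p_0$ to $p_2$ contains a point $p$ with $z(p)=z(p_1)\le3t$. Then $d(p_1,p)\le C\sqrt t$, and
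\[d(p,p_2)=t-d(p_0,p)\le d(p_1,p).\]
Hence $d(p_1,p_2)\le2C\sqrt t$. For large $t$ this is less than $t/2$, so a minimal geodesic from $p_1$ to $p_2$ avoids $B_{t/2}(p_0)$. Thus $\diam(p_0;t)=O(t^{1/2})$, and Theorem \ref{th1} is proved.\qed

\appendix

\section{The conformal deformation}\label{app}

The following lemma is the deformation of Aubin \cite{Au} and Ehrlich \cite{E}, stated with the uniform bounds used above.

\begin{lemma}\label{deform}
Let $(M,g)$ be a connected Riemannian manifold of dimension $2+n$, $n\ge2$, with $\Ric\ge0$ everywhere and $\Ric>0$ at a point $o$. Then there is a smooth $w:M\to[0,\frac12]$ with $|\nabla w|,|\Hess w|\le\frac12$ such that $\tilde g=(1-w)^{2/n}g$ has positive Ricci curvature.
\end{lemma}

\begin{proof}
Put $Lw=\Hess w+\frac1n(\Delta w)g$. For $0\le w\le\frac12$, the conformal change formula reads
\[(1-w)\Ric_{\tilde g}=(1-w)\Ric_g+Lw+\frac{n+1}{n}\,\frac{dw^2}{1-w}\ \ge\ \tfrac12\Ric_g+Lw.\]
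So it suffices to make the right side positive definite. Fix an open neighborhood $U$ of $o$ with compact closure such that $\Ric_g>0$ on $\overline U$.

Let $K\cong\{|\xi|\le1\}$ be a smoothly embedded closed $(2+n)$-ball whose center $\xi=0$ is $o$. Put $\beta=1-|\xi|^2$. For $k\ge2$, let $\psi=\exp(-k/\beta)$ in the interior $K^\circ$ and $\psi=0$ elsewhere. Then $\psi$ is smooth, and on $K^\circ$
\[\Hess\psi=\frac{k\psi}{\beta^4}\Big((k-2\beta)\,d\beta^2+\beta^2\Hess\beta\Big).\]
Consequently
\[L\psi\ge\frac{k\psi}{\beta^4}\Big(\frac{k-2}n|\nabla\beta|^2-C_K\Big)g,\]
with $C_K$ independent of $k$. On the compact set $K\setminus U$ the gradient of $\beta$ does not vanish. So we can fix $k$ with $L\psi>0$ on $K^\circ\setminus U$. For all small $\delta>0$, the tensor $\frac12\Ric_g+L(\delta\psi)$ is positive on $\overline U$ as well. It is then positive on $K^\circ$ and nonnegative on $M$.

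Every point of $M$ lies in the interior of such a ball, since the diffeomorphisms fixing $o$ act transitively on the connected manifold $M\setminus\{o\}$. Choose balls $K_1,K_2,\ldots$ whose interiors cover $M$. Let $w_j=\delta_j\psi_j$ be the corresponding functions, with $\delta_j$ so small that also $\|w_j\|_{C^{j+1}}\le\frac12$. Then $w=\sum_{j\ge1}2^{-j}w_j$ is smooth and satisfies the stated bounds. Since $L$ is linear,
\[\tfrac12\Ric_g+Lw=\sum_{j\ge1}2^{-j}\big(\tfrac12\Ric_g+Lw_j\big)>0.\qedhere\]
\end{proof}

\end{document}
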